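# On the phase diagram of a loss network with local mobility

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-class loss network with mobile customers, which may be bistable in the mean field limit, is studied on $\mathbb Z^d$ with an arbitrary symmetric migration law of finite range. The phase diagram of the planar network is determined for large capacities. Two thresholds $h_-\le h_+$ for the logarithmic load of the second class are obtained from a fluid problem in a half-space. Strictly between them the network has two distinct invariant measures, one dominated by each class. Outside $[h_-,h_+]$ it is ergodic. For every migration law not confined to a line, including nearest-neighbour migration, the two phases coexist on an open set of rates, in all dimensions $d\ge2$. On an $n\times n$ torus the logarithm of the lifetime of either phase is of order $n$.

MSC: 60K35, 60K25, 90B15

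Key words: loss networks; phase transitions; metastability; invariant measures

## 1. Introduction

Antunes, Fricker, Robert and Tibi [2] considered a model of a cellular network whose nodes have capacity $C$. Customers of class $k$ need $A_k$ units of capacity. They arrive at each node at rate $\alpha_k$, move at rate $\gamma_k$ and complete service at rate $\delta_k$. A customer who finds no room, on arrival or after a move, is lost. In [2] a move leads to a uniformly chosen node. For two classes with $A_1=1$ and $A_2=C$, the mean field limit may then have two stable equilibria. Tibi [14] outlined, and Puhalskii [11] proved, that the finite network is metastable: the logarithm of the time spent near a stable equilibrium is asymptotically proportional to the number of nodes. A large deviation principle for the invariant measure is also obtained in [11].

These results concern the complete graph, whereas a user of a cellular network can only move to a nearby cell. On a lattice, a droplet of one regime may form inside the other and spread, so mean field bistability need not survive. The phase transitions known for loss networks on infinite graphs mostly concern reversible networks, which can be studied through Gibbs measures, see Kelly [8], Luen, Ramanan and Ziedins [10], and Zachary and Ziedins [16]. Anantharam [1] treats a lattice model of rerouting in a long-range limit. The network of [2] is not reversible and its invariant measures are not known explicitly. This paper determines, for large $C$, when its bistability persists in the plane.

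The setting is as follows. Let $d\ge2$, and let $p$ be a probability distribution on $\mathbb Z^d\setminus\{0\}$ with finite support $S$ and with $p(y)=p(-y)$. Put $r=\max_{y\in S}|y|$ and $Pf(x)=\sum_yp(y)f(x+y)$. Norms are Euclidean, and $B(x,R)$ is the set of lattice points within distance $R$ of $x$. There are two classes, with $A_1=1$ and $A_2=C$. The state $X(x)\in\{-1,0,\dots,C\}$ of node $x$ is $-1$ if the node holds a class 2 customer. Otherwise it is the number of class 1 customers at the node. Node $x$ carries the following independent Poisson clocks on the time axis $\mathbb R$.

- Two arrival clocks, of rates $\alpha_1$ and $\alpha_2$, offer a customer to $x$. A class 1 customer is admitted if $0\le X(x)<C$, and a class 2 customer if $X(x)=0$.
- For each $j=1,\dots,C$ there are a departure clock of rate $\delta_1$ and migration clocks of rates $\gamma_1p(y)$, $y\in S$. They act only if $X(x)\ge j$. They remove a class 1 customer from $x$, and a migration clock offers that customer to $x+y$.
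- Similar clocks of rates $\delta_2$ and $\gamma_2p(y)$ act on the class 2 customer if $X(x)=-1$. They are called the *release* clocks of $x$.

A clock *points to* the node to which it offers a customer. A *trajectory* is a path $(X_u)$ that obeys the clocks. Each clock acts by a map preserving the coordinatewise order. By the standard graphical construction [12], there are therefore a largest and a smallest trajectory, $\overline X$ and $\underline X$, defined for all $u\in\mathbb R$. They are translation covariant functions of the clocks, and their one-time laws $\overline\mu$ and $\underline\mu$ are invariant. If $\overline\mu=\underline\mu$, the network is *ergodic*: it converges in law to this measure from every initial state.

All rates are positive and depend on $C$. Time is scaled so that $\gamma_1+\delta_1=1$. It is assumed throughout that, as $C\to\infty$,
$$
\frac{\alpha_1}{C}\to a,\qquad \gamma_1\to s,\qquad \alpha_2\to b,\qquad \frac1C\ln\frac{\alpha_2}{\gamma_2+\delta_2}\to h, \tag{1.1}
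$$
where $a,b,h>0$, $0<s<1$ and $a+s/2<1$. A node with a class 1 load of order $C$ is empty with exponentially small probability, so (1.1) is the scale on which the two classes compete.

For $A\subset\mathbb Z^d$, let $m_A:\mathbb Z^d\to[0,1]$ solve
$$
m=1\wedge(a+sPm)\ \text{ on }A,\qquad m=0\ \text{ off }A. \tag{1.2}
$$
The solution exists and is unique by contraction. It is the fluid occupancy of class 1 when class 2 holds the complement of $A$. Let $\mathbb S$ be the set of unit vectors that are orthogonal to no nonzero lattice vector. Define
$$
H_e=\{x\in\mathbb Z^d:e\cdot x\le0\},\qquad F(e)=m_{H_e}(0),\qquad h_-=\inf_{\mathbb S}F,\qquad h_+=\sup_{\mathbb S}F. \tag{1.3}
$$
Note that $F(-e)=F(e)\le a+s/2<1$.

The main result is that, for $d=2$ and large $C$, the phase diagram is the following.

| Load of class 2 | Behaviour |
|---|---|
| $h<h_-$ | ergodic, class 1 prevails |
| $h_-<h<h_+$ | not ergodic, either class can prevail forever |
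| $h>h_+$ | ergodic, class 2 prevails |

The middle line holds for all $d\ge2$. The boundary values $h=h_\pm$ and ergodicity for $d\ge3$ are not treated.

Coexistence on an open set of parameters goes back to Toom [15] and to Bennett and Grinstein [3]. A recent account of Toom's theory is given in [13]. That such coexistence can arise in a lattice-symmetric system, because the winning phase depends on the orientation of the interface, was observed in simulations of the quadratic contact process by Liu, Guo and Evans [9]. The same mechanism is established here for the network. The proofs use a variant of the Lipschitz surfaces of Dirr et al. [6], and polygons modelled on those of Bollobás, Smith and Uzzell [4]. The droplet argument in the appendix is related to Chen's result [5] on spontaneous births in a sexual reproduction model.

Section 2 proves coexistence. Section 3 deals with ergodicity and metastability and ends with an explicit example. The appendix contains the droplet argument.

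## 2. Coexistence of phases

Below, $c$ denotes positive constants that do not depend on $C$ and may change from line to line.

**Theorem 2.1.** *For all large $C$,*
$$
\overline\mu\big(X(0)=-1\big)\le e^{-cC}\ \text{ if }h<h_+,\qquad\quad \underline\mu\big(X(0)\ge0\big)\le e^{-cC}\ \text{ if }h>h_-.
$$
*In particular, $\overline\mu\ne\underline\mu$ if $h_-<h<h_+$.*

**Theorem 2.2.** *If $S$ is not contained in a line, then $h_-<h_+$ for a nonempty open set of pairs $(a,s)$.*

*Remark 2.1.* Theorem 2.1 holds along every sequence of rates satisfying (1.1). For large $C$ it therefore holds simultaneously for all rates at which the four quantities in (1.1) are within $1/C$ of their limits. Hence, under the hypothesis of Theorem 2.2, the set of rate vectors with two phases has nonempty interior in $\mathbb R_+^6$ for every large $C$. This covers square and hexagonal cells with moves to adjacent cells.

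*Remark 2.2.* The gap between $h_-$ and $h_+$ is caused by saturation. If $a+s\le1$, equation (1.2) is linear. With $Z$ the random walk with step law $p$, the Sparre Andersen identity [7, Section XII.7] then gives
$$
F(e)=a\sum_{k\ge0}s^k\,\mathbf P(Z_1,\dots,Z_k\in H_e)=\frac{a}{\sqrt{1-s}}\exp\sum_{k\ge1}\frac{s^k}{2k}\mathbf P(Z_k=0),
$$
which does not depend on $e$.

The idea of the proof is as follows. A node on the boundary of a half-space with normal $e$ held by class 1 is empty for a fraction of time close to $e^{-CF(e)}$. Class 2 customers leave at a rate close to $e^{-Ch}$. So class 1 advances across the boundary if $F(e)>h$, and class 2 advances if $F(e)<h$. Since $F(e)=F(-e)$, each class can hold a slab with a suitable normal whatever happens outside, except for rare local errors. The slab is then bent in space and time so as to avoid all the errors.

For finite $A$, the *class 1 network on $A$* is the process $Y$ obtained by ignoring the class 2 clocks and holding each node outside $A$ at a prescribed value, $0$ or $C$. Inspection of the clocks gives two comparisons with any trajectory $X$.

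**(L)** If the boundary values are $0$, the inequality $X\ge Y$ on $A$ persists until a class 2 customer is admitted to $A$.

**(U)** The inequality $X\le Y$ on $A$ persists as long as $X$ does not exceed the boundary values outside $A$.

Put $\tau=\sqrt C$.

**Lemma 2.1.** *Let $A$ be finite, $x\in A$ and $g<m_A(x)$. Let $Y$ be the class 1 network on $A$ with zero boundary values and $Y_0=0$. Then, for large $C$ and all $T\ge1$,*
$$
\mathbf P\big(Y_u(x)=0\text{ for some }u\in[\tau,\tau+T]\big)\le Te^{-gC}.
$$

*Proof.* Choose $\epsilon\in(0,1)$ so that $\lambda=(1-\epsilon)m_A$ satisfies $\lambda(x)>g$. On $A$, one has $0<\lambda<1$ and $a+sP\lambda-\lambda\ge\epsilon a$. Define
$$
f(Y)=\prod_{y\in A}\prod_{j>Y(y)}\Big(1\vee\frac{C\lambda(y)}j\Big),\qquad
\omega(y)=1\wedge\frac{Y(y)}{C\lambda(y)},\qquad \omega'(y)=1\wedge\frac{Y(y)+1}{C\lambda(y)},
$$
with $\omega'=1$ off $A$. Offering a customer to $y$ multiplies $f$ by $\omega'(y)$, whether or not the customer is admitted. Removing a customer from $y$ divides $f$ by $\omega(y)$. With $\chi=1-\gamma_1P(1-\omega')\in[0,1]$, the generator $\mathcal L$ therefore satisfies
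$$
\frac{\mathcal Lf}f=\sum_{y\in A}\alpha_1(\omega'(y)-1)+\sum_{y\in A:\,Y(y)>0}Y(y)\Big(\frac{\chi(y)}{\omega(y)}-1\Big).
$$
Each term of the last sum is at most $C\lambda(y)(\chi(y)-\omega(y))$, and this expression is nonnegative when $Y(y)=0$. Let $\Delta=\sum_{y\in A}(1-\omega'(y))$. By the symmetry of $p$, for large $C$,
$$
\frac{\mathcal Lf}f\le\sum_{y\in A}\Big[C\lambda(y)(1-\omega(y))-\big(\alpha_1+C\gamma_1P\lambda(y)\big)(1-\omega'(y))\Big]\le|A|-\frac{\epsilon aC}2\Delta .
$$
If $\Delta\le C^{-1/4}$, then $f\le\prod_y\omega'(y)^{-C}\le e^{2C^{3/4}}$. Hence, in all states,
$$
\mathcal Lf\le-cC^{3/4}f+e^{3C^{3/4}}.
$$
As $f\le e^{C|A|}$, it follows that $\mathbf Ef(Y_u)\le e^{o(C)}$ uniformly in $u\ge\tau$. By Stirling's formula, $f\ge e^{C\lambda(x)-o(C)}$ when $Y(x)=0$. So $\mathbf P(Y_u(x)=0)\le e^{-C\lambda(x)+o(C)}$ for $u\ge\tau$.

The class 1 clocks pointing to $x$ have total rate at most $2C$. Once empty, the node thus stays empty for time $1/C$ with probability at least $e^{-2}$. The probability in the statement is therefore at most $e^2C\int_\tau^{\tau+T+1}\mathbf P(Y_u(x)=0)\,du$. ∎

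The next lemma reduces both classes to the same growth rule. Fix $i\in\{1,2\}$ and a nonempty set $E=-E\subset\mathbb S$ such that
$$
h<\inf_EF\quad\text{if }i=1,\qquad\qquad h>\sup_EF\quad\text{if }i=2. \tag{2.1}
$$
Node $x$ is *in phase* if $X(x)\ge0$ when $i=1$, and if $X(x)=-1$ when $i=2$. Given $R$, let
$$
N_e=\{y\in B(0,R):e\cdot y<0\}.
$$
There are finitely many such sets. A node $x$ *leans on* a set $A$ if $x+N_e\subset A$ for some $e\in E$.

Given $T$ and $t\in\mathbb Z$, *step $t$* is the time interval $[(t-1)T,tT]$. Let $\Xi_t$ be the set of nodes that are in phase throughout $[tT-\tau,tT]$. The *pure state* is the constant state $C$ if $i=1$ and the constant state $-1$ if $i=2$. For the trajectory started from the pure state at time $0$, put $\Xi_0=\mathbb Z^d$.

**Lemma 2.2.** *There exist $R\ge r$ and $g>0$ such that, for large $C$ and $T=e^{gC}$, there is a random set $\mathcal N\subset\mathbb Z^d\times\mathbb Z$ of* errors *with the following properties.*

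*(a) The events $\{(x,t)\in\mathcal N\}$ are translates of one another and have probability at most $e^{-cC}$. Each is determined by the clocks of $B(x,2R)$ during steps $t-1$ and $t$.*

*(b) Almost surely, the following holds for all trajectories and all $A\subset\Xi_{t-1}$. Suppose that every point of $A$ leans on $A$ and that $A\times\{t\}$ contains no error. Then $A$ is in phase throughout step $t$, and $\Xi_t$ contains every $x$ that leans on $A$ and satisfies $(x,t)\notin\mathcal N$.*

*(c) For each finite $A$ there is an event $\Sigma(A,t)$, called a* seed*, which is determined by the clocks during step $t$ and forces $A\subset\Xi_t$. The seeds at time $t$ are independent of the errors and seeds at later times. For some $q=q(C)>0$, one has $\mathbf P(\Sigma(A,t))\ge q^{|A|}$. Also, $\mathbf P(\Sigma(A,t)\mid\mathcal N)\ge q^{|A|}$ on the event that $A\times\{t\}$ contains no error.*

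*Proof.* Two $[0,1]$-valued functions that satisfy the same equations (1.2) on $B(0,R)$ differ at $0$ by at most $s^{R/r}$. This is used in both cases to choose $R$.

*Case $i=1$.* Take $h<g<g'<\inf_EF$. Take $R$ so large that $m_{N_e\cup\{0\}}(0)>g'$ for all $e\in E$.

Given $(x,t)$, let $\sigma$ be the first time in $[(t-1)T,(t-\frac12)T-\tau]$ at which a release clock of $x$ rings and after which no class 2 clock pointing to $x$ rings for time $\tau$. Cut the first half of the step into intervals of length $2\tau$. Each of them independently supplies such a time with probability at least
$$
(1-e^{-(\gamma_2+\delta_2)\tau})\,e^{-2(\alpha_2+\gamma_2)\tau}=e^{-hC+o(C)}.
$$
So $\sigma$ exists except with probability at most $\exp(-e^{cC})$.

For each $e\in E$, run two class 1 networks on $x+(N_e\cup\{0\})$ with zero boundary and initial values. Start the first at time $(t-1)T-\tau$ and the second at time $\sigma$. Declare $(x,t)$ an error if $\sigma$ does not exist, or if one of these networks has $x$ empty at a time between $\tau$ after its start and $tT$. Since $\sigma$ is independent of the class 1 clocks, Lemma 2.1 with $g'$ gives (a).

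To prove (b), suppose that $x\in A$ admits a class 2 customer during step $t$. Just before the admission, $X(x)=0$. Choose $e$ with $x+N_e\subset A$. By (L), applied to the first network, some node of $A\cap B(x,R)$ admitted a class 2 customer strictly earlier in the step. Iteration yields an infinite sequence of class 2 rings at decreasing times within the step, with consecutive rings pointing to nodes at most $R$ apart. The expected number of such sequences of length $k$ from a given node is at most $(\mathrm{const}\cdot T)^k/k!$, so almost surely there is no infinite one. Thus $A$ stays in phase.

Now let $x$ lean on $A$ and let $(x,t)\notin\mathcal N$. Node $x$ is in phase during $[\sigma,\sigma+\tau]$. By (L), applied to the second network, it cannot become empty between $\sigma+\tau$ and $tT$. Hence $x\in\Xi_t$.

Let $\Sigma(A,t)$ require, for each $x\in A$, that the class 2 departure clock of $x$ ring in $[tT-2\tau,tT-\tau]$ and that no class 2 clock pointing to $x$ ring in $[tT-2\tau,tT]$. These requirements are independent for different $x$. They are also independent of $\mathcal N$, which involves class 2 clocks only in the first halves of steps. This proves (c).

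*Case $i=2$.* Take $\sup_EF<g'<g<h$ with $g'<1$. For $e\in E$, let $\hat m$ equal $1$ off $B(0,R)$ and satisfy the equations of $m_{H_{-e}}$ on $B(0,R)$. In particular, $\hat m=0$ on $N_e$. Take $R$ so large that $\hat m(0)<g'$ for all $e\in E$. Let
$$
U=\{y\in B(0,R)\setminus N_e:\hat m(y)<1\}.
$$
Then $0\in U$ and $\hat m=a+sP\hat m$ on $U$. Let $Y$ be the class 1 network on $U$ with boundary values $C\hat m$, started with all nodes of $U$ full.

Removing the capacity constraints in $U$ makes $Y$ stochastically larger and makes the customers move independently. In the unconstrained network, the initial customers have all left by time $\tau$ with probability at least $1-C|U|e^{-\delta_1\tau}$. The number of other customers at node $0$ is independent of them and is Poisson. Its mean is at most the stationary mean, which is $C\hat m(0)+o(C)$. Hence
$$
\mathbf P(Y_\tau(0)=0)\ge e^{-C\hat m(0)-o(C)}.
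$$
With probability at least $c/C$, during the next $1/C$ units of time the class 2 arrival clock of $0$ rings and no class 1 clock pointing to $0$ does.

Call an interval of length $2\tau$ *successful* for $x$ and $e$ if the translate of $Y$ by $x$, started at the beginning of the interval, has $x$ empty at a ring of its class 2 arrival clock within the interval. For large $C$ this has probability at least $e^{-g'C}$. Cut the first half of step $t$ into such intervals. Declare $(x,t)$ an error if, for some $e\in E$, none of them is successful, or if a release clock of $x$ rings during the step. The probability of an error is at most $\exp(-e^{cC})+(\gamma_2+\delta_2)T$, which gives (a).

In (b), the nodes of $A$ stay at $-1$ because their release clocks are silent. If $x+N_e\subset A$, then (U) gives $X(x)\le0$ at the ring in a successful interval. So $X(x)=-1$ from that ring to the end of the step.

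Let $\Sigma(A,t)$ require two things of each $x\in A$. First, no release clock of $x$ rings during step $t$. Secondly, during $[tT-2\tau,tT-\tau]$, no class 1 clock pointing to $x$ rings, the departure clock of $x$ with $j=1$ rings at least $C$ times, and the class 2 arrival clock of $x$ rings after the $C$th of these rings. The first requirement is implied by $(x,t)\notin\mathcal N$. The second ones are independent for different $x$, and are independent of $\mathcal N$ and of the release clocks. Errors at time $t$ involve step $t$ only. This proves (c). ∎

By the bounded range of dependence in (a), for distinct $z_1,\dots,z_k\in\mathbb Z^{d+1}$,
$$
\mathbf P(z_1,\dots,z_k\in\mathcal N)\le e^{-cCk}. \tag{2.2}
$$

An *$L$-chain of order $k$* is a sequence of distinct errors $z_1,\dots,z_k$ with $\sum_j|z_{j+1}-z_j|\le Lk$. Its *ball* is $B(z_1,2Lk)\subset\mathbb Z^{d+1}$. Put $K=C^3$, and let $D$ be the union of the balls of all $K$-chains. Let $\kappa(z)$ be the supremum of the orders of the $K$-chains whose balls contain $z$, with $\kappa=0$ off $D$.

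The *cluster* of $z$ consists of $z$ and of the points that can be reached from $z$ by jumps of length at most $K$, each landing in $D$. Let $\varrho(z)$ be the supremum of the distances from $z$ to the points of its cluster.

**Lemma 2.3.** *Suppose that (2.2) holds. There is $\varepsilon=e^{-cC}$ such that the following holds for large $C$.*

*(a) For $K\le L\le15K$, the expected number of $L$-chains of order $k$ whose balls contain a given point is at most $\varepsilon^k$. In particular, $\mathbf P(z\in D)\le2\varepsilon$.*

*(b) If $\varrho(z)>\ell\ge0$, then $z$ lies in the ball of a $15K$-chain of order greater than $\ell/(15K)$. In particular, $\mathbf P(\varrho(z)>\ell)\le2\varepsilon^{\ell/(15K)}$, and all clusters are almost surely finite.*

*Proof.* The number of candidate sequences in (a) is at most
$$
(4Lk+1)^{d+1}e^k\Big(\sum_{z\in\mathbb Z^{d+1}}e^{-|z|/L}\Big)^{k-1}\le(\mathrm{const}\cdot L)^{(d+1)k}.
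$$
As $L$ is polynomial in $C$, (a) follows from (2.2).

For (b), take a path of jumps from $z$ to a point $z'$ with $|z'-z|>\ell$. Cover its landing points by finitely many balls of $K$-chains. By Vitali's lemma there is a disjoint subfamily whose threefold dilates cover these points. From it select a sequence of distinct balls such that the first dilate is within $K$ of $z$, consecutive dilates are within $K$ of each other, and the last dilate contains $z'$.

Let $k_j$ be the orders of the corresponding chains and let $k=\sum k_j$. Consecutive centres are at most $6K(k_j+k_{j+1})+K$ apart. The chains are disjoint, so their concatenation is a $15K$-chain of order $k$. It starts within $7Kk$ of $z$, and $|z'-z|\le13Kk$. ∎

From now on only the sets $N_e$ matter. So $E$ is replaced with a finite symmetric set of unit vectors that yields the same sets $N_e$. Each of these vectors is chosen proportional to an integer vector and orthogonal to no nonzero point of $B(0,R)$. Let
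$$
\eta=\frac1{R+2}\min\{|e\cdot y|:e\in E,\ y\in B(0,R)\setminus\{0\}\}\in(0,1/3].
$$
The next lemma is deterministic. It remains valid if $\mathcal N$ is replaced with a subset and $D$ and $\kappa$ are defined accordingly.

**Lemma 2.4.** *Let $W>2R+2$, and let $C$ be so large that $K\ge2W/\eta$. Let $e\in E$, $v\in[0,\eta]$ and $(x_0,t_0)\notin D$. There are sets $A_t\subset\mathbb Z^d$, $t\in\mathbb Z$, called a* wall*, such that $x_0\in A_{t_0}$ and, whenever $x\in A_t$,*

*(a) the point $(x,t)$ is at distance at least $W/2-R$ from $\mathcal N$;*

*(b) $x$ leans on both $A_t$ and $A_{t-1}$;*

*(c) if $v=\eta$, then $x\in A_{t-1}$ or $x+N_e\subset A_{t-1}$;*

*(d) $|e\cdot(x-x_0)-v(t-t_0)|\le2R+2W\kappa(x,t)$.*

*Proof.* Put $\Lambda(x,t)=e\cdot(x-x_0)-v(t-t_0)$. Let $\mathcal A$ be the set of last points of the sequences of errors $z_1,\dots,z_k$ that satisfy
$$
\Lambda(z_1)<W,\qquad\Lambda(z_{j+1})<\Lambda(z_j)+2W-\eta|z_{j+1}-z_j|.
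$$
After erasing loops, such a sequence may be assumed to have distinct terms. Define
$$
\phi(z)=0\vee\sup_{z'\in\mathcal A}\big(\Lambda(z')+W-\eta|z-z'|\big),\qquad G=\Lambda-\phi .
$$
For a sequence as above,
$$
\Lambda(z_k)+W-\eta|z-z_k|<2Wk-\eta\Big(\sum_j|z_{j+1}-z_j|+|z-z_k|\Big).
$$
If the left side is positive, the sequence is a $K$-chain whose ball contains $z$. Hence $\phi\le2W\kappa$. In particular $\phi(x_0,t_0)=0$, so $\phi$ is finite and $\eta$-Lipschitz.

If an error $z$ has $G(z)<W$, then $z$ starts or extends one of the sequences, so $z\in\mathcal A$. Then $\phi(z)\ge\Lambda(z)+W$, that is, $G(z)\le-W$. Thus $|G|\ge W$ on $\mathcal N$.

Let $A_t=\{x:|G(x,t)|\le2R\}$. Property (d) is immediate, and (a) holds because $G$ is $2$-Lipschitz. For $0<|y|\le R$ and $t'\in\{t-1,t\}$,
$$
|G(x+y,t')-G(x,t)-e\cdot y|\le\eta(R+2)\le|e\cdot y|.
$$
So $x+N_e\subset A_{t'}$ if $G(x,t)\in[0,2R]$, and $x+N_{-e}\subset A_{t'}$ if $G(x,t)\in[-2R,0]$. This gives (b). If $v=\eta$, then $G(x,t-1)-G(x,t)\in[0,2\eta]$. So $G(x,t)\in[-2R,0]$ implies $x\in A_{t-1}$, which gives (c). ∎

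Induction on $t$, using Lemma 2.2(b) and Lemma 2.4(a),(b), shows that for a wall through $(x_0,t_0)$ with $t_0\ge0$,
$$
A_0\subset\Xi_0\ \Longrightarrow\ x_0\text{ is in phase throughout step }t_0+1. \tag{2.3}
$$
Only the errors at times $1,\dots,t_0+1$ are relevant here.

*Proof of Theorem 2.1.* If $h<h_+$, take $i=1$ and $E=\{e,-e\}$ with $F(e)>h$. If $h>h_-$, take $i=2$ and $E=\{e,-e\}$ with $F(e)<h$. Start from the pure state. By (2.3) and Lemma 2.3(a), node $0$ is out of phase at time $tT$ with probability at most $\mathbf P((0,t)\in D)\le2\varepsilon$. As $t\to\infty$, the law of the state converges to $\overline\mu$ if $i=1$ and to $\underline\mu$ if $i=2$. ∎

*Proof of Theorem 2.2.* By contraction, $h_\pm$ are continuous in $(a,s)$, so it suffices to find one pair. Fix $y_0\in S$. Put
$$
S_0=S\cap\mathbb Ry_0,\qquad S_1=S\setminus S_0,\qquad p_*=\min_Sp,\qquad \theta=\frac{p(S_1)-p_*}2\in(0,\tfrac12).
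$$
Take $s<p_*/2$ and $a=1-s+s\theta$, so that $a+s/2<1$. The function $\psi_e=1-m_{H_e}$ equals $1$ off $H_e$. On $H_e$ it satisfies
$$
\psi_e=s(P\psi_e-\theta)^+\le s.
$$

Choose a unit vector $\nu$ that is orthogonal to $y_0$ and to no element of $S_1$. Let $e\in\mathbb S$ satisfy $e\cdot y_0<0$ and be so close to $\nu$ that $\beta=\min_{S_1}|e\cdot y|$ exceeds $\max_{S_0}|e\cdot y|$. Call $-e\cdot x$ the depth of $x$.

From depth at least $\beta$, the steps that leave $H_e$ have total weight at most $p(S_1)/2-p_*$. Hence $P\psi_e<\theta$ and $\psi_e=0$ there. From depth in $[0,\beta)$, half of the weight of $S_1$ leads out of $H_e$, and the other half leads to depth at least $\beta$.

Let $J_e$ be the set of lattice points of $\mathbb Ry_0$ with depth in $[0,\beta)$. It is a segment that starts at $0$ and runs in the direction of $y_0$. On $J_e$,
$$
\psi_e(x)=s\Big(\frac{p_*}2+\sum_{y\in S_0}p(y)\psi_e(x+y)\Big)>0.
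$$
On the rest of the line, $\psi_e=1$ before $J_e$ and $\psi_e=0$ after it.

The length of $J_e$ tends to infinity as $e\to\nu$. Let $jy_0$ be the first positive multiple of $y_0$ outside $J_e$. Take $e'$ of the same kind with $jy_0\in J_{e'}$. The difference $\psi_{e'}-\psi_e$ solves the homogeneous equation on $J_e$ and is nonnegative on the rest of the line. By the maximum principle,
$$
F(e)-F(e')=\psi_{e'}(0)-\psi_e(0)\ge(sp(y_0))^j\,\psi_{e'}(jy_0)>0.\qquad ∎
$$

## 3. Uniqueness of the invariant measure. Metastability

In the plane, the thresholds of Theorem 2.1 are sharp.

**Theorem 3.1.** *Let $d=2$ and $h\notin[h_-,h_+]$. Then the network is ergodic for all large $C$.*

Under this hypothesis, (2.1) holds with $E=\mathbb S$ for one of the classes. Fix that class and the corresponding errors. The following lemma is proved in the appendix.

**Lemma 3.1.** *For large $C$, almost surely, for each of $\overline X$ and $\underline X$ and for every $(x,t)\notin D$, node $x$ is in phase throughout step $t+1$.*

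*Proof of Theorem 3.1.* Call $(y,t)$ a *discrepancy* if $\overline X(y)\ne\underline X(y)$ at some time in step $t+1$. Put $\ell=C^2$. It is shown first that every discrepancy lies within $3\ell+1$ of a set $D'$ built, in the same way as $D$, from a set of errors satisfying (2.2). For $i=2$ there is only one state in phase, so Lemma 3.1 gives this with $D'=D$.

Let $i=1$. For $x\in\ell\mathbb Z^2$ and $t\in\mathbb Z$, start two class 1 networks $\underline Y\le\overline Y$ on $B(x,2\ell)$ at time $(t-1)T$. The initial and boundary values are $0$ for $\underline Y$ and $C$ for $\overline Y$. Let $\Delta_u(y)$ be their expected difference at $y$ after time $u$. Offering a customer to a node in both networks cannot increase the difference there. Hence $\dot\Delta\le-\Delta+\gamma_1P\Delta$ on $B(x,2\ell)$. Comparison with the motion of a single customer gives
$$
\Delta_u(y)\le C\big(e^{-\delta_1u}+\gamma_1^{\ell/r}\big),\qquad y\in B(x,\ell).
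$$

Call $(x,t)$ an *additional error* if the two networks differ somewhere in $B(x,\ell)$ during step $t+1$. A difference at a node lasts for time $1/C$ with probability at least $e^{-3}$. Integrating over time as in Lemma 2.1 shows that an additional error has probability at most $e^{-cC^2}$. Each of these events shares clocks with boundedly many others. So the additional errors satisfy (2.2), and so does their union with $\mathcal N$, with a smaller $c$. Let $D'\supset D$ be built from that union.

Suppose that $(y,t)$ is farther than $3\ell+1$ from $D'$, and take $x\in\ell\mathbb Z^2$ within $\ell$ of $y$. By Lemma 3.1, neither $\overline X$ nor $\underline X$ has a class 2 customer in $B(x,2\ell)$ during steps $t$ and $t+1$. By (L) and (U), both lie between $\underline Y$ and $\overline Y$ there. Since $(x,t)$ is not an additional error, $(y,t)$ is not a discrepancy.

In either case, a difference between $\overline X$ and $\underline X$ can appear at a node only if there already is one within distance $r$. Almost surely, tracing a difference backwards involves finitely many rings in finite time. A discrepancy thus gives a sequence of discrepancies, with jumps at most $r+1$, whose times tend to $-\infty$. As $2(3\ell+1)+r+1\le K$, the set $D'$ would then have an infinite cluster. By Lemma 2.3(b) this has probability zero, so $\overline X=\underline X$. ∎

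Consider now the network on the torus $\mathbb T_n=(\mathbb Z/n\mathbb Z)^d$. Fix $\beta\in(0,1/2)$. For $i=1,2$, let $\mathcal G_i$ be the set of states in which the proportion of nodes out of phase $i$ is at most $\beta$. The two sets are disjoint. Let $\zeta_i^{\rm out}$ be the exit time from $\mathcal G_i$, and let $\zeta_i^{\rm in}$ be its hitting time.

**Theorem 3.2.** *Let $h_-<h<h_+$. For every large $C$ there are $c_1,c_2>0$ such that, for $i=1,2$ and all large $n$,*
$$
\mathbf P(\zeta_i^{\rm out}\le e^{c_1n})\le e^{-c_1n}\quad\text{from the pure state of class }i,
$$
$$
\mathbf E\,\zeta_i^{\rm in}\le e^{c_2n^{d-1}}\quad\text{from every state.}
$$

For $d=2$, the logarithms of the exit times and of the transition times are thus of order $n$. This is the square root of the number of nodes, whereas in the mean field network [11] they are proportional to the number of nodes.

*Proof.* Choose $E$ as in the proof of Theorem 2.1, and regard the clocks as $n$-periodic on $\mathbb Z^d$. Lemma 2.2 remains valid, with seeds defined for subsets of $\mathbb T_n$. Count only the errors at times $1,\dots,t_1+1$, where $t_1$ is chosen below.

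Call a chain *short* if its order is at most $k_n=\lfloor n/(100K)\rfloor$. Short $K$-chains and $2K$-chains do not feel the periodicity, so Lemma 2.3(a) applies to them. Cutting a $K$-chain that is not short into blocks of $k_n$ terms produces a $2K$-chain of order $k_n$. Hence the event $\Omega$ that all $K$-chains are short satisfies
$$
\mathbf P(\Omega^c)\le(t_1+1)n^d\varepsilon^{k_n}. \tag{3.1}
$$

Let $D_t\subset\mathbb T_n$ be the section of $D$ at time $t$. By Vitali's lemma, choose a family $\mathcal F$ of disjoint balls in $\mathbb T_n\times\mathbb Z$, belonging to short $K$-chains and meeting time $t$, whose threefold dilates cover all such balls. Give a ball of order $k$ the weight $\omega_B=k^d/n^{d-1}\le k$. On $\Omega$,
$$
|D_t|\le(13K)^dn^{d-1}\sum_{B\in\mathcal F}\omega_B.
$$
Let $\pi_B$ be the probability that $B$ is the ball of a $K$-chain. These events are independent for disjoint balls. Expanding $\prod_{\mathcal F}(1+(e^{\omega_B}-1))$ gives
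$$
\mathbf E\exp\sum_{B\in\mathcal F}\omega_B\le\prod_B\big(1+\pi_B(e^{\omega_B}-1)\big)\le\exp\Big(n\sum_{k\ge1}k^de^k\varepsilon^k\Big)\le e^{4\varepsilon n},
$$
where the product runs over the balls of order at most $k_n$ that meet time $t$. For large $C$, $\beta(13K)^{-d}\ge5\varepsilon$. By Markov's inequality,
$$
\mathbf P(\Omega,\ |D_t|>\beta n^d)\le e^{-\varepsilon n}. \tag{3.2}
$$
From the pure state, (2.3) shows that all nodes outside $D_t$ are in phase throughout step $t+1$, for $0\le t\le t_1$. The first assertion follows from (3.1) and (3.2) on taking $t_1=\lceil e^{c_1n}\rceil$ with $c_1$ small.

For the second assertion, start from any state at time $-T$, and take $t_1=\lceil n/\eta\rceil$. Fix $e\in E$. Every node of $\mathbb T_n$ has a representative $x_0$ with $0\le e\cdot x_0\le n$. If $(x_0,t_1)\notin D$, take the wall through this point with $v=e\cdot x_0/t_1$. By Lemma 2.4(d), on $\Omega$ its section $A_0$ lies in the set
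$$
\{x\in\mathbb Z^d:|e\cdot x|\le2R+2W\kappa(x,0)\},
$$
where $\kappa$ is computed from short chains only. Let $\hat A$ be the projection of this set to $\mathbb T_n$. It does not depend on $x_0$.

Since $e$ is proportional to an integer vector, the values of $e\cdot x$ form a discrete group. Each level set projects to at most $n^{d-1}$ nodes. Also, $\mathbf P(\kappa(x,0)\ge k)\le2\varepsilon^k$. Hence $\mathbf E|\hat A|\le c_3n^{d-1}$ for some $c_3$.

For large $n$, with probability at least $1/2$, the event $\Omega$ occurs, $|D_{t_1}|\le\beta n^d$ and $|\hat A|\le4c_3n^{d-1}$. These events and the set $\hat A$ are determined by errors at positive times, so they are independent of the seeds at time $0$. If $\Sigma(\hat A,0)$ occurs as well, then by (2.3) the state at time $t_1T$ belongs to $\mathcal G_i$. Thus $\mathcal G_i$ is hit within time $(t_1+1)T$ with probability at least $\frac12q^{4c_3n^{d-1}}$, from every state. The Markov property completes the proof. ∎

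The section ends with an example. Consider the square lattice, with $p$ uniform on the four nearest neighbours, $a=1/3$ and $s=4/5$. Then
$$
h_-=\frac{4(\sqrt{21}-3)}9=0.70336\ldots,\qquad h_+=\frac{17}{24}=0.70833\ldots \tag{3.3}
$$
To see this, assume by symmetry that $e=(e_1,e_2)$ with $e_1>e_2>0$. The nodes with depth $-e\cdot x\in[0,e_1)$ form vertical segments. The origin is the top end of a segment with $\lceil e_1/e_2\rceil\ge2$ nodes. Put $m=1$ at depth at least $e_1$. On a segment with $k$ nodes, numbered from the top, let $m$ solve
$$
m_j=\frac13+\frac{1+m_{j-1}+m_{j+1}}5\quad(0\le j<k),\qquad m_{-1}=0,\quad m_k=1.
$$
By the maximum principle,
$$
1\ge m_j\ge\frac89(1-\lambda^{j+1})>\frac23,\qquad\text{where }\lambda=\frac{5-\sqrt{21}}2.
$$
A node of depth at least $e_1$ has all four neighbours in $H_e$, and two of them are deeper. So $a+sPm\ge\frac13+\frac15(2+\frac43)=1$ at such a node. Hence $m=m_{H_e}$. The value $m_0$ equals $17/24$ for $k=2$ and decreases to $\frac89(1-\lambda)$ as $k\to\infty$. This proves (3.3).

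For $h$ between these two values, class 1 advances across nearly diagonal interfaces, while class 2 advances across interfaces nearly parallel to an axis. For comparison, under (1.1) with $h<1$, the mean field equilibrium equations of [2, 11] have the limit
$$
\rho=a+s(1\wedge\rho)\mathbf 1_{\{\rho>h\}}
$$
for the class 1 load divided by $C$. In the example this equation has two attracting solutions for every $h\in(1/3,1)$. By Theorem 3.1, the planar network is ergodic on all of that interval outside $[h_-,h_+]$.

## Appendix A. Proof of Lemma 3.1

It is shown that, with positive probability, a droplet in phase appears and grows forever. Ergodicity of the clocks then gives the lemma.

**Polygons.** Let $\nu_1,\dots,\nu_M$ be, in cyclic order, the unit vectors orthogonal to nonzero points of $B(0,R)$. Indices are taken modulo $M$. The sets $N_e$, $e\in\mathbb S$, are exactly the sets
$$
N_j=\{y\in B(0,R)\setminus\{0\}:\nu_j\cdot y\le0,\ \nu_{j+1}\cdot y\le0\}.
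$$
A *polygon of size $w\in\mathbb N$* is a set
$$
Q=\{x\in\mathbb Z^2:\nu_j\cdot x\le\beta_j\text{ for all }j\},\qquad w\le\beta_j\le w+1.
$$
Write $Q(w)$ when all $\beta_j=w$. Side $j$ is *near* $x\in Q$ if $\beta_j-\nu_j\cdot x\le3\sqrt w$.

After scaling by $1/w$, these polygons converge to the polygon circumscribed about the unit circle and touching it at the points $\nu_j$. So, for large $w$, the sides near any given $x$ are among $j$ and $j+1$ for some $j$. For every such $j$,
$$
x'+N_j\subset Q\quad\text{for all }x'\in Q\cap B(x,\sqrt w). \tag{A.1}
$$
Fix one such polygon $Q_*$, independently of $C$. It contains $0$, and each of its points leans on it.

For the trajectory $\overline X$ or $\underline X$, call $(x,t)$ *occupied* if $x+Q_*\subset\Xi_t$. Put $R_*=R+\max_{Q_*}|y|$. Lemma 2.2(b), applied with $A=x+Q_*$ or $A=x+N_j+Q_*$, gives the following rule.

**(A.2)** Suppose that there is no error within $R_*$ of $(x,t)$. If $(x,t-1)$ is occupied, or all of $(x+N_j)\times\{t-1\}$ is occupied for some $j$, then $(x,t)$ is occupied.

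There are no errors within $K$ of a point outside $D$. By Lemma 2.2(b), it therefore suffices to prove that almost surely every point outside $D$ is occupied.

**Rows.** One can pass from $Q(w)$ to $Q(w+1)$ in a bounded number of *stages*, each raising one $\beta_j$ to the next element of the discrete group $\nu_j\cdot\mathbb Z^2$. A stage turns a polygon $Q$ into a polygon $Q'$. The *row* $Q'\setminus Q$ consists of the lattice points on side $j$ of $Q'$, and their number is of order $w$.

Let $x_1$ be a point of the row nearest to $w\nu_j$. List the row as $x_1,x_2,\dots$ in order of distance from $x_1$, so that $(k-1)/2\le|x_k-x_1|\le Rk$. Put $Q^k=Q\cup\{x_1,\dots,x_k\}$ for $k\ge0$.

For large $w$, each $x\in Q'$ can be assigned a set $N(x)\in\{N_1,\dots,N_M\}$ with the following property.

**(A.3)** Let $0\le\ell\le\sqrt w$ and $x'\in Q^k\cap B(x,\ell)$. Then $x'+N(x)\subset Q^k$, unless both $|x-x_1|\le2\ell+R$ and $1\le k\le2(\ell+R)$.

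If side $j$ is not near $x$, take any set allowed by (A.1) for $Q'$. Otherwise, introduce a coordinate along the row with origin $x_1$, oriented so that $x$ has a nonnegative coordinate. Let $N(x)$ be the one of $N_{j-1}$ and $N_j$ whose vectors parallel to the row point in the negative direction. This choice is allowed by (A.1), because $x_1$ is at distance of order $w$ from both ends of the row.

In this second case $\nu_j\cdot y\le0$ for all $y\in N(x)$. So $x'+y$ can lie outside $Q^k$ only if both $x'$ and $x'+y$ belong to the row, and then $k\ge1$. If the coordinate of $x'$ exceeds $R$, then $x'+y$ is closer to $x_1$ than $x'$ is, so it lies in $Q^k$. Otherwise the coordinate of $x'$ lies in $[-\ell,R]$. Then $|x-x_1|\le2\ell+R$ and $|x'+y-x_1|\le\ell+R$. So $x'+y=x_{k'}$ with $k'\le2(\ell+R)+1$. This proves (A.3).

**Fertile points.** Call $z=(x,t)$ *fertile* if the seed $\Sigma(B(x,K),t)$ occurs and
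$$
\varrho(z')\le|z'-z|^{1/4}\quad\text{for all }z'\in\mathbb Z^3. \tag{A.4}
$$
Let $\mathcal B_k(z)$ be the event that a $15K$-chain of order $k$ lies within distance $2(15Kk)^4$ of $z$. By Lemma 2.3(b), if (A.4) fails then some $\mathcal B_k(z)$ occurs. By Lemma 2.3(a), $\mathbf P(\mathcal B_k(z))\le\varepsilon^{k/2}$ for large $C$. From now on $C$ is large and fixed.

Consider the event that $\Sigma(B(x,K),t)$ occurs and that no $\mathcal B_k(x,t)$ with $k\le w^{1/10}$ does. The failure of $\mathcal B_1(x,t)$ excludes errors in $B(x,K)\times\{t\}$. So, by Lemma 2.2(c), this event has probability at least $q'=\frac12q^{|B(0,K)|}$. It involves only the clocks within $O(w^{2/5})$ steps of $t$. For large $w$, these events are thus independent at times spaced $\lceil\sqrt w\rceil$ apart. Hence the probability that none of $(x,t+1),\dots,(x,t+w)$ is fertile is at most
$$
(1-q')^{\sqrt w/2}+2w\,\varepsilon^{w^{1/10}/2}. \tag{A.5}
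$$

Until the last paragraph, count only the errors at positive times. This can only decrease $D$ and $\varrho$, so the above bounds remain valid. Let $\Gamma$ be the event that, for all $w\ge w_0$ and all $z=(x,t)\in B(0,w^4)$ with $t\ge0$,

- $\varrho(z)\le\sqrt w$, and
- one of $(x,t+1),\dots,(x,t+w)$ is fertile.

By (A.5) and Lemma 2.3(b), $\mathbf P(\Gamma)>0$ for large $w_0$. By Lemma 2.2(c), $\Gamma$ is independent of $\Sigma(Q(w_0)+Q_*,0)$. So the two events occur together with positive probability. Assume that they do.

**The droplet.** Define increasing sets $Q_t$, $t\ge0$, by starting from $Q_0=Q(w_0)$ and carrying out the stages one after another. A stage of size $w$ proceeds as follows.

1. Wait for $w$ steps.
2. Wait at most $w$ further steps, until a time $t^*$ at which $z^*=(x_1,t^*)$ is fertile. Add $x_1,\dots,x_C$ at that time.
3. For $k>C$, add $x_k$ at a time $t\in(t^*+k^2,t^*+k^2+k]$ such that no point of $D$ lies within $R+1$ of $(x_k,t)$.

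The time required in item 3 exists. Otherwise the point $z'=(x_k,t^*+k^2+1)$ would have $\varrho(z')\ge k-R-2$ and $|z'-z^*|\le2k^2$, contrary to (A.4). A stage of size $w$ lasts $O(w^2)$ steps. For large $w_0$, the stages of sizes up to $w+1$ therefore take place within $B(0,w^4)$, and $\Gamma$ supplies the fertile points required in item 2.

It is proved by induction on $t$ that
$$
(x,t)\text{ is occupied if }x\text{ is added at time }t,\text{ or if }x\in Q_t\text{ and }(x,t)\notin D. \tag{A.6}
$$
The points of $Q_0$ count as added at time $0$, and they are occupied because of the initial seed. Let $t\ge1$, and assume (A.6) at earlier times.

The points added in item 2 are occupied because of the seed at $z^*$. If $x_k$ is added in item 3, then (A.3) with $\ell=0$ gives $x_k+N(x_k)\subset Q^{k-1}=Q_{t-1}$. At time $t-1$ these points lie outside $D$, so they are occupied. By (A.2), $(x_k,t)$ is occupied.

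Now let $x\in Q_t$ and $z=(x,t)\notin D$. Consider the last stage with $t^*\le t$, or the first stage if there is none. Let $w$ be its size, and put $\ell=\varrho(z)\le\sqrt w$. Because of the pause in item 1, every $Q_{t'}$ with $0\vee(t-\ell-1)\le t'\le t$ is one of the sets $Q^k$ of this stage.

The exception in (A.3) does not apply to these sets. If it did apply to $Q_{t'}=Q^k$, then $C\le k\le2(\ell+R)$ and $0\le t'-t^*\le(k+2)^2$. Since $\ell\ge C/2-R$ would be large, this would give
$$
|z-z^*|\le(2\ell+R)+(\ell+1)+(2\ell+2R+2)^2<\ell^4,
$$
contrary to (A.4). Thus, with $N=N(x)$,
$$
x'+N\subset Q_{t'}\quad\text{whenever }x'\in Q_{t'}\cap B(x,\ell)\text{ and }0\vee(t-\ell-1)\le t'\le t. \tag{A.7}
$$

Take a wall $(A_{t'})$ through $z$ with $N_e=N$, $v=\eta$ and $W=2(R+R_*)+4$. Suppose that $z$ is not occupied. Consider the unoccupied points $(x',t'+1)$ of the cluster of $z$ with $0\le t'+1\le t$ and $x'\in A_{t'+1}\cap Q_{t'+1}$. The point $z$ is one of them. Choose one with the least time.

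Node $x'$ is not added at time $t'+1$, since newly added points are occupied. So $t'\ge0$ and $x'\in Q_{t'}$. By (A.7), $x'+N\subset Q_{t'}$. By Lemma 2.4(a),(c) and (A.2), there is a node
$$
x''\in\big(\{x'\}\cup(x'+N)\big)\cap A_{t'}
$$
such that $(x'',t')$ is not occupied. As $x''\in Q_{t'}$ and $t'<t$, the induction hypothesis gives $(x'',t')\in D$. So this point belongs to the cluster of $z$, which contradicts the choice of the least time. This proves (A.6).

**Conclusion.** Return to the set $D$ built from all errors. Since $0\in Q_0$, (A.6) shows that with positive probability there is no $t\ge0$ for which $(0,t)$ is both unoccupied and outside $D$. The indicators of the events $\{(0,t)\text{ is unoccupied and outside }D\}$ form a stationary ergodic sequence, because they are shift covariant functions of the Poisson clocks. By the ergodic theorem, these events have probability zero. By translation invariance, almost surely every point outside $D$ is occupied. ∎
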